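\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Relative equilibria in stellar dynamics by convex minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Campos, del Pino and Dolbeault proved that the gravitational Vlasov--Poisson system has rigidly rotating solutions with $N$ components, located near relative equilibria of the $N$-body problem. We give an elementary proof of their results. For a suitable energy profile, the free energy is strictly convex once each component is confined to a ball and has a prescribed mass and center of mass. Its minimum value is a $C^1$ function of the centers, whose critical points give solutions. No linearized problem has to be studied, and the solutions are smooth.
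\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020).} 35Q83, 35A15, 70F10, 85A05.

\section{Introduction and statement of the main results}

A collisionless self-gravitating cloud with distribution function $f(t,x,v)\ge0$, $x,v\in\R^3$, evolves according to the Vlasov--Poisson system
\begin{equation}\label{VP}
\partial_tf+v\cdot\nabla_xf-\nabla_x\phi\cdot\nabla_vf=0,\qquad \phi=-K\rho,\qquad \rho=\int_{\R^3}f\,dv,
\end{equation}
where $K$ denotes convolution with $1/(4\pi|x|)$. We write $x=(x',x^3)\in\C\times\R$, identify $\C$ with the plane $\{x^3=0\}$, and set $e^{i\alpha}x:=(e^{i\alpha}x',x^3)$.

Point masses $m_1,\dots,m_N$ moving along the circles $\omega^{-2/3}e^{i\omega t}\zeta_j$ obey Newton's equations exactly when $\zeta=(\zeta_1,\dots,\zeta_N)\in\C^N$ is a critical point of
\[
\V_m(\zeta):=\sum_{j<k}\frac{m_j\,m_k}{4\pi\,|\zeta_j-\zeta_k|}+\frac12\sum_{j}m_j\,|\zeta_j|^2 .
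\]
These motions are the \emph{relative equilibria}. Since $\V_m$ tends to $+\infty$ at collisions and at infinity, it attains its minimum. The main theorem of Campos, del Pino and Dolbeault \cite{CDD} says that the points can be replaced by clouds. We prove it in the following form.

\begin{theorem}\label{T1}
Let $m_1,\dots,m_N>0$. There are $R>0$ and non-negative, radially symmetric, non-increasing functions $\rho_j$, compactly supported in $B_R(0)$, with $\int\rho_j\,dx=m_j$, for which the following holds. For every sufficiently small $\omega>0$, system \eqref{VP} has a $\frac{2\pi}\omega$-periodic solution $f_\omega$ such that
\[
\int_{\R^3}f_\omega(t,x,v)\,dv=\sum_{j=1}^N\rho_j\big(x-x_j^\omega(t)\big)+o(1),\qquad x_j^\omega(t)=\omega^{-2/3}e^{i\omega t}\zeta_j^\omega,\quad\zeta_j^\omega\in\C .
\]
The remainder tends to $0$ uniformly as $\omega\to0_+$ and vanishes outside $\bigcup_jB_R(x_j^\omega(t))$. Moreover
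\begin{equation}\label{limit}
\lim_{\omega\to0_+}\V_m(\zeta^\omega)=\min_{\C^N}\V_m,\qquad\lim_{\omega\to0_+}\nabla\V_m(\zeta^\omega)=0 .
\end{equation}
\end{theorem}

The solutions we obtain are of class $C^\infty$ and compactly supported in $(x,v)$. The $j$-th component has mass exactly $m_j$ and center of mass exactly $x_j^\omega(t)$.

The two other theorems of \cite{CDD} come from the same construction. If $N\ge2$ and all masses are equal to $m_*$, the \emph{Lagrange polygon} is
\begin{equation}\label{polygon}
\bar\zeta_j=r_*\,e^{2\pi i(j-1)/N},\qquad r_*^3=\frac{a_N\,m_*}{8\pi},\qquad a_N:=\sum_{k=1}^{N-1}\frac1{|1-e^{2\pi ik/N}|}.
\end{equation}
(In \cite{CDD} the denominator is printed as $4\pi$; the polygon is critical for $8\pi$.)

\begin{theorem}\label{T2}
For equal masses and $\bar\zeta$ given by \eqref{polygon}, Theorem~\ref{T1} holds with \eqref{limit} replaced by $\lim_{\omega\to0_+}\zeta^\omega=\bar\zeta$.
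\end{theorem}

Let $\bar\zeta$ be a critical point of $\V_m$ with some $\bar\zeta_k\ne0$, rotated so that $\bar\zeta_k$ is real. It is \emph{non-degenerate up to rotations} if the restriction of $\V_m$ to $\Sigma:=\{\operatorname{Im}\zeta_k=0\}$ has an invertible Hessian at $\bar\zeta$.

\begin{theorem}\label{T3}
If $\bar\zeta$ is a critical point of $\V_m$ which is non-degenerate up to rotations, then Theorem~\ref{T1} holds with \eqref{limit} replaced by $\lim_{\omega\to0_+}\zeta^\omega=\bar\zeta$.
\end{theorem}

The proof in \cite{CDD} is a Lyapunov--Schmidt reduction. It uses the non-degeneracy of a radial solution \cite{FW}, a linear theory in weighted spaces, a fixed point argument, estimates on the derivative of the fixed point with respect to the centers, and a $C^1$ expansion of the energy. Here all this is replaced by the minimization of a strictly convex functional. Convexity comes from one explicit inequality, and the minimizer is never differentiated.

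Section~\ref{S2} reduces \eqref{VP} to an equation for the spatial density and discusses earlier work. Section~\ref{S3} states a constrained version of this equation. It is solved in Section~\ref{S5}, using the inequality of Section~\ref{S4}. Section~\ref{S6} removes the constraints, and Section~\ref{S7} proves the theorems. The theorems leave the energy profile free, and our proof takes advantage of that. The appendix, on which nothing else depends, recovers the particular profiles used in \cite{CDD}.

\section{The setup}\label{S2}

Let $\gamma\ge0$ be a smooth function on $\R$ which vanishes on $(-\infty,0]$, and set
\[
g(s):=\int_{\R^3}\gamma\big(s-\tfrac12|v|^2\big)\,dv .
\]
As usual, we look for $f$ as a function of Jacobi's integral on each component.

\begin{lemma}\label{lift}
Let $B_1,\dots,B_N$ be open balls with disjoint closures, $\varrho$ a continuous function vanishing outside their union, and $\Psi:=K\varrho+\frac12\omega^2|x'|^2$. Assume that there are constants $\lambda_j$ such that
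\begin{equation}\label{pb}
\varrho=g(\Psi-\lambda_j)\ \text{ in }B_j,\qquad\Psi<\lambda_j\ \text{ on }\partial B_j .
\end{equation}
Then \eqref{VP} has a smooth $\frac{2\pi}\omega$-periodic solution, compactly supported in $(x,v)$, with spatial density $\varrho(e^{-i\omega t}x)$.
\end{lemma}

\begin{proof}
The function $\varrho$ vanishes near each $\partial B_j$ and $K$ gains one derivative, so $\varrho$ is smooth by \eqref{pb} and induction. Set $\phi(t,x):=-(K\varrho)(e^{-i\omega t}x)$ and
\[
J:=\tfrac12|v|^2+\phi-\omega\,e_3\cdot(x\times v)=\tfrac12|v-\omega\,e_3\times x|^2-\Psi(e^{-i\omega t}x).
\]
Along $\dot x=v$, $\dot v=-\nabla\phi$ we have $\dot J=\partial_t\phi+\omega\,(e_3\times x)\cdot\nabla\phi=0$. Let $f:=\gamma(-J-\lambda_j)$ if $e^{-i\omega t}x\in B_j$, and $f:=0$ if $e^{-i\omega t}x$ lies in none of the balls. By \eqref{pb}, $f$ vanishes when $e^{-i\omega t}x$ is close to some $\partial B_j$. So $f$ is locally a smooth function of $J$, and it solves the first equation in \eqref{VP}. Finally $\int f\,dv=\varrho(e^{-i\omega t}x)$ by \eqref{pb}.
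\end{proof}

Our choice of $\gamma$ is modelled on the polytrope of index one, $\gamma(s)=(2\sqrt2\,\pi^2)^{-1}s^{-1/2}$ for $s>0$, for which $g(s)=s_+$. At rest, its density is a multiple of $\sin|x|/|x|$ on a ball of radius $\pi$, whatever the mass \cite{Ch}. Let $B:=B_R(0)$ with
\[
R:=\tfrac{10}3,\qquad\text{so that}\qquad\kappa:=\frac{\pi^2}{R^2}<1\quad\text{and}\quad\theta:=\frac{R^2}{\pi^2+2}<1 .
\]
The first inequality will keep the matter away from $\partial B$, and the second will give convexity. To obtain a smooth $f$, we mollify the polytrope. Fix $\delta>0$ with
\begin{equation}\label{delta}
\kappa\,\delta\,|B|<(1-\kappa)\min_jm_j ,
\end{equation}
take $0\le\eta\in C_c^\infty(0,\delta)$ with $\int\eta=1$, and set
\[
\gamma(s):=\frac1{2\sqrt2\,\pi^2}\int_0^\infty\eta(s-t)\,\frac{dt}{\sqrt t},\qquad\text{so that}\qquad g(s)=\int_0^\delta\eta(t)\,(s-t)_+\,dt .
\]
Then $g$ is smooth and convex, it is strictly increasing where it is positive, and
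\begin{equation}\label{g}
0\le g'\le1,\qquad(s-\delta)_+\le g(s)\le s_+ .
\end{equation}
Define $G(s):=\int_0^sg$ and, for $t\ge0$, $h(t):=\int_0^tg^{-1}$. By \eqref{g} we have $h(t)\le\frac12t^2+\delta t$, and
\begin{equation}\label{h}
h(t)-\tfrac12t^2\ \text{is convex},\qquad t\mapsto h(t)-s\,t\ \text{has the unique minimizer }g(s)\text{ on }[0,\infty).
\end{equation}
The function $\gamma$ is not monotone, and we make no claim about stability.

\medskip
Rotating stars were constructed by minimizing over densities by Auchmuty and Beals \cite{AB}, who confine the density to a ball and then show that the confinement is inactive. McCann \cite{Mc} used two balls to obtain binary stars as local minimizers at fixed angular momentum. Jang and Seok \cite{JS} extended this to \eqref{VP}, and noted that this variational structure has no analogue for $N\ge3$; see \cite{Chen} for a recent account. We borrow the confinement from these works, but we also freeze the centers of mass, which is what makes the problem convex for every $N$.

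Minimizing out the directions in which a functional is convex is the saddle point reduction of \cite{LLM,Am}, and the way we differentiate the minimum value is Danskin's \cite{Da}. Lemma~\ref{ineq} is a crude relative of the Antonov--Lebovitz stability theorem \cite{BT}. The formulation \eqref{pb}, the plan of reducing it to a perturbation of $\V_m$, and the finite dimensional arguments of Section~\ref{S7} come from \cite{CDD}.

\section{Construction of relative equilibria}\label{S3}

\subsection{Notation}

Let $\eps:=\omega^{2/3}$. Fix $\Lambda>\min\V_m$, and let $D:=\{\V_m\le\Lambda\}$ and $D^\circ:=\{\V_m<\Lambda\}$. The set $D$ is compact. We take $(\eps,\zeta)\in[0,\eps_0]\times D$, where $\eps_0$ will be decreased finitely many times, and is from the start so small that $|\zeta_j-\zeta_k|\ge4R\,\eps_0$ on $D$ for $j\ne k$.

Unless otherwise indicated, integrals are over $B$, functions on $B$ are extended by zero, and $\|\cdot\|$ is the $L^2$ norm. We write $\A$ for the four dimensional space of affine functions on $\R^3$. The $j$-th component will be $\sigma_j(\cdot-\zeta_j/\eps)$, where $\sigma=(\sigma_1,\dots,\sigma_N)$ belongs to the non-empty closed convex set
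\[
\X:=\prod_{j=1}^N\X_j,\qquad\X_j:=\Big\{\tau\in L^2(B)\,:\,\tau\ge0,\ \int\tau\,dx=m_j,\ \int x\,\tau\,dx=0\Big\}.
\]
Interaction and rotation are described by
\[
W(\sigma,\eps,\zeta):=\sum_{j<k}\iint\frac{\sigma_j(x)\,\sigma_k(y)\,dx\,dy}{4\pi\,|\zeta_j-\zeta_k+\eps(x-y)|}+\frac12\sum_j\int|\zeta_j+\eps x'|^2\,\sigma_j\,dx .
\]
The kernels are smooth and the masses are fixed. Hence
\begin{equation}\label{U}
\begin{gathered}
W\text{ and }\nabla_\zeta W\text{ are continuous in }(\eps,\zeta),\text{ uniformly in }\sigma\in\X,\\
\text{and}\quad W(\sigma,0,\zeta)=\V_m(\zeta)\quad\text{for all }\sigma\in\X .
\end{gathered}
\end{equation}
As a function of $\sigma_j$ alone, $W$ is affine, with gradient
\[
T_j(x):=\sum_{k\ne j}\int\frac{\sigma_k(y)\,dy}{4\pi\,|\zeta_j-\zeta_k+\eps(x-y)|}+\frac12\,|\zeta_j+\eps x'|^2 .
\]
We set $u_j:=K\sigma_j+\eps\,T_j$. For $\eps>0$ and $\varrho=\sum_k\sigma_k(\cdot-\zeta_k/\eps)$, the function $\Psi$ of Lemma~\ref{lift} satisfies
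\begin{equation}\label{Psi}
\Psi(\zeta_j/\eps+x)=u_j(x)\qquad\text{for }x\in\overline B ,
\end{equation}
because $\omega^2=\eps^3$.

\subsection{The constrained problem}

We first solve \eqref{pb} with affine functions in place of the constants $-\lambda_j$.

\begin{proposition}\label{P}
If $\eps_0$ is small, then to each $(\eps,\zeta)\in[0,\eps_0]\times D$ one can associate $\sigma\in\X$ and $\ell_1,\dots,\ell_N\in\A$ so that, with $\psi_j:=u_j+\ell_j$, the following properties hold.
\begin{enumerate}
\item[\rm(i)] We have $\sigma_j=g(\psi_j)$ in $B$ and $\partial_{x^3}\ell_j=0$. The map $(\eps,\zeta)\mapsto\psi_j\in C(\overline B)$ is continuous.
\item[\rm(ii)] At $\eps=0$, $\psi_j$ is independent of $\zeta$, radial, non-increasing, and negative on $\partial B$.
\item[\rm(iii)] For $\eps>0$ there is $\V^\eps\in C(D)\cap C^1(D^\circ)$ with $\nabla\V^\eps(\zeta)=\nabla_\zeta W(\sigma,\eps,\zeta)$. As $\eps\to0_+$, $\V^\eps\to\V_m$ and $\nabla\V^\eps\to\nabla\V_m$ uniformly. The function $\V^\eps$ is invariant under the action of $O(2)$ on $\C^N$ and under permutations of points with equal masses.
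\end{enumerate}
\end{proposition}

We shall obtain $\sigma$ as the minimizer on $\X$ of the \emph{reduced free energy}
\[
\G_{\eps,\zeta}[\sigma]:=\G_0[\sigma]-\eps\,W(\sigma,\eps,\zeta),\qquad\G_0[\sigma]:=\sum_j\int\Big(h(\sigma_j)-\frac12\,\sigma_j\,K\sigma_j\Big)\,dx .
\]

\section{An inequality for the Newtonian potential}\label{S4}

\begin{lemma}\label{ineq}
If $\tau\in L^2(B)$ satisfies $\int\tau\,dx=0$ and $\int x\,\tau\,dx=0$, then $\int\tau\,K\tau\,dx\le\theta\,\|\tau\|^2$.
\end{lemma}

\begin{proof}
By scaling, it is enough to prove $\|\tau\|^2\ge(\pi^2+2)\int\tau\,K\tau\,dx$ on the unit ball. Both sides are diagonal in spherical harmonics. So let $\tau=a(r)\,Y$, where $Y$ is a real normalized spherical harmonic of degree $l$ and $a=0$ for $r>1$. Set
\[
y(r):=r^{-l-1}\int_0^ra(t)\,t^{l+2}\,dt .
\]
Then $y(r)=o(\sqrt r)$ as $r\to0$ by the Cauchy--Schwarz inequality. The moment conditions say that $y(1)=0$ if $l\le1$. In degree $l$, the radial kernel of $K$ is
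\[
\frac{\min(r,t)^l}{(2l+1)\max(r,t)^{l+1}}=(r\,t)^l\int_{\max(r,t)}^\infty s^{-2l-2}\,ds ,
\]
and Fubini's theorem gives
\[
\int\tau\,K\tau\,dx=\int_0^\infty y^2\,ds=\int_0^1y^2\,dr+\frac{y(1)^2}{2l+1}.
\]
On the other hand $r\,a=y'+(l+1)\,y/r$. Squaring, and integrating the cross term by parts, we get
\[
\|\tau\|^2=\int_0^1\Big(y'^2+(l+1)(l+2)\,\frac{y^2}{r^2}\Big)\,dr+(l+1)\,y(1)^2 .
\]
If $l\ge2$, compare the two formulas term by term: both $(l+1)(l+2)$ and $(l+1)(2l+1)$ are at least $12>\pi^2+2$. If $l\le1$, then $y(0)=y(1)=0$, so $\int_0^1y'^2\,dr\ge\pi^2\int_0^1y^2\,dr$ by Wirtinger's inequality, while $(l+1)(l+2)\ge2$.
\end{proof}

\section{The convex problem}\label{S5}

This section proves Proposition~\ref{P}.

\subsection{The minimizer}

If $\sigma,\tau\in\X$, then Lemma~\ref{ineq} applies to each $\sigma_j-\tau_j$. The quadratic part of $W$ is bounded on $L^2(B)^N$, uniformly in $(\eps,\zeta)$. Using \eqref{h}, we find
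\[
\G_{\eps,\zeta}[\sigma]+\G_{\eps,\zeta}[\tau]-2\,\G_{\eps,\zeta}\Big[\frac{\sigma+\tau}2\Big]\ge\Big(\frac{1-\theta}4-C\eps\Big)\|\sigma-\tau\|^2\ge c\,\|\sigma-\tau\|^2
\]
with $c>0$, if $\eps_0$ is small. Thus $\G_{\eps,\zeta}$ is continuous and strongly convex on $\X$. It has a unique minimizer $\sigma=\sigma^{\eps,\zeta}$, and
\[
\G_{\eps,\zeta}[\tau]-\G_{\eps,\zeta}[\sigma]\ge c\,\|\tau-\sigma\|^2\qquad\text{for all }\tau\in\X .
\]
Adding these inequalities for two values of the parameters gives
\[
c\,\|\sigma^{\eps,\zeta}-\sigma^{\tilde\eps,\tilde\zeta}\|^2\le\sup_\X|\G_{\eps,\zeta}-\G_{\tilde\eps,\tilde\zeta}| .
\]
By \eqref{U}, $\sigma\in L^2(B)^N$ depends continuously on $(\eps,\zeta)$. So does $u_j\in C(\overline B)$, because $K$ is bounded from $L^2(B)$ to $C(\overline B)$.

\subsection{The multipliers: proof of (i)}

Let $\tau\in\X_j$ and replace $\sigma_j$ by $\sigma_j+t(\tau-\sigma_j)$, $0<t\le1$. Minimality and the convexity of $h$ give
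\[
0\le t\int\big(h(\tau)-h(\sigma_j)-u_j\,(\tau-\sigma_j)\big)\,dx+O(t^2).
\]
Hence $\sigma_j$ minimizes $\int(h(\tau)-u_j\,\tau)\,dx$ on $\X_j$.

Now consider the convex $C^1$ function
\[
\Phi(\ell):=\int G(u_j+\ell)\,dx-m_j\,\ell(0),\qquad\ell\in\A .
\]
For every $\ell\ne0$ we have $\Phi(t\ell)\to+\infty$ as $t\to+\infty$. Indeed, if $\ell>0$ somewhere in $B$, the integral grows quadratically by \eqref{g}; otherwise $\ell(0)<0$, and $G\ge0$. So $\Phi$ has a minimizer $\ell_j$, and the equation $\Phi'(\ell_j)=0$ says that $g(u_j+\ell_j)\in\X_j$. By \eqref{h}, this function is the unique pointwise minimizer of $h(\tau)-(u_j+\ell_j)\,\tau$. Since $\int\ell_j\,\tau\,dx$ is constant on $\X_j$, we conclude that
\[
\sigma_j=g(u_j+\ell_j).
\]

This identity determines $\ell_j$ on the non-empty open set $\{\sigma_j>0\}$, so the minimizer of $\Phi$ is unique. A unique minimizer of a convex function on $\R^4$ is stable under locally uniform convergence of convex functions. Hence $\ell_j$, and with it $\psi_j$, is continuous in $(\eps,\zeta)$. Finally, the problem is invariant under $x^3\mapsto-x^3$. By uniqueness, $\sigma_j$ and $\ell_j$ are even in $x^3$.

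\subsection{The basic cell: proof of (ii)}

At $\eps=0$ the functional does not depend on $\zeta$ and is invariant under $O(3)$. By uniqueness, $\sigma_j$ is radial and $\ell_j$ is constant. So $\psi_j$ is radial, and it is non-increasing because $-\Delta\psi_j=\sigma_j\ge0$. Then $\sigma_j=g(\psi_j)$ is non-increasing too.

The function $Z(x):=\sin(\pi|x|/R)/|x|$ is positive and radially decreasing in $B$, vanishes on $\partial B$, and solves $-\Delta Z=\kappa Z$. We use Green's formula, then the bound $\psi_j\le\sigma_j+\delta$ from \eqref{g}, then Chebyshev's inequality for the two non-increasing functions $\sigma_j$ and $Z$:
\[
-4\pi^2\,\psi_j|_{\partial B}=\int(\sigma_j-\kappa\,\psi_j)\,Z\,dx\ge\int\big((1-\kappa)\,\sigma_j-\kappa\,\delta\big)\,Z\,dx\ge\Big((1-\kappa)\,\frac{m_j}{|B|}-\kappa\,\delta\Big)\int Z\,dx .
\]
The right hand side is positive by \eqref{delta}.

\subsection{The minimum value: proof of (iii)}

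For $\eps>0$ define
\[
\V^\eps(\zeta):=\frac1\eps\Big(\min_\X\G_0-\min_\X\G_{\eps,\zeta}\Big)=\max_{\tau\in\X}\Big\{W(\tau,\eps,\zeta)-\frac1\eps\Big(\G_0[\tau]-\min_\X\G_0\Big)\Big\}.
\]
This function is continuous by \eqref{U}. It has the stated symmetries, since they can be applied to $\tau$ as well. The term subtracted from $W$ is non-negative and vanishes for some $\tau$. Therefore
\[
|\V^\eps(\zeta)-\V_m(\zeta)|\le\sup_{\tau\in\X}|W(\tau,\eps,\zeta)-\V_m(\zeta)| ,
\]
which tends to $0$ uniformly by \eqref{U}. Next, let $\sigma$ and $\tilde\sigma$ be the minimizers at $(\eps,\zeta)$ and $(\eps,\tilde\zeta)$. Using each as a competitor for the other, we get
\[
W(\sigma,\eps,\tilde\zeta)-W(\sigma,\eps,\zeta)\le\V^\eps(\tilde\zeta)-\V^\eps(\zeta)\le W(\tilde\sigma,\eps,\tilde\zeta)-W(\tilde\sigma,\eps,\zeta).
\]
As $\tilde\zeta\to\zeta\in D^\circ$ we have $\tilde\sigma\to\sigma$, so both bounds are equal to $\nabla_\zeta W(\sigma,\eps,\zeta)\cdot(\tilde\zeta-\zeta)+o(|\tilde\zeta-\zeta|)$. Hence $\nabla\V^\eps(\zeta)=\nabla_\zeta W(\sigma,\eps,\zeta)$. This gradient is continuous, and it converges uniformly to $\nabla\V_m$ by \eqref{U}. The proof of Proposition~\ref{P} is complete.\qed

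\section{The variational reduction}\label{S6}

Let $\rho_j$ be the function $\sigma_j$ at $\eps=0$. By (i) and (ii) it has the properties listed in Theorem~\ref{T1}. Since $D$ is compact, (i) and (ii) also show, after decreasing $\eps_0$, that
\begin{equation}\label{inside}
\psi_j<0\ \text{ on }\partial B,\qquad\lim_{\eps\to0_+}\ \sup_{\zeta\in D}\|\sigma_j-\rho_j\|_{L^\infty}=0 .
\end{equation}
It remains to make the functions $\ell_j$ constant. This follows from the fact that a body exerts no net force on itself.

\begin{lemma}\label{force}
If $0<\eps\le\eps_0$ and $\zeta\in D^\circ$, then $m_j\,\nabla_{x'}\ell_j=-\eps^2\,\nabla_{\zeta_j}\V^\eps(\zeta)$.
\end{lemma}

\begin{proof}
Since $\sigma_j$ is bounded, $\psi_j$ is of class $C^1$. By \eqref{inside}, $G(\psi_j)$ vanishes near $\partial B$. Hence
\[
0=\int\nabla_{x'}G(\psi_j)\,dx=\int\sigma_j\,\nabla_{x'}K\sigma_j\,dx+\eps\int\sigma_j\,\nabla_{x'}T_j\,dx+m_j\,\nabla_{x'}\ell_j .
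\]
The first integral on the right is zero, because the kernel of $\nabla K$ is odd. At fixed $\sigma$ we have $\nabla_{x'}T_j=\eps\,\nabla_{\zeta_j}T_j$, so the second integral is $\eps\,\nabla_{\zeta_j}W=\eps\,\nabla_{\zeta_j}\V^\eps$.
\end{proof}

Suppose that $\zeta^\omega\in D^\circ$ is a critical point of $\V^\eps$. By Lemma~\ref{force} and (i), each $\ell_j$ is a constant $-\lambda_j$. By \eqref{Psi} and \eqref{inside}, Lemma~\ref{lift} applies to $\varrho=\sum_j\sigma_j(\cdot-\zeta_j^\omega/\eps)$ and $B_j=B_R(\zeta_j^\omega/\eps)$. It gives a solution $f_\omega$ of \eqref{VP}. As $\rho_j$ is radial,
\[
\int_{\R^3}f_\omega\,dv-\sum_j\rho_j\big(x-x_j^\omega(t)\big)=\sum_j(\sigma_j-\rho_j)\Big(e^{-i\omega t}\big(x-x_j^\omega(t)\big)\Big).
\]
This remainder vanishes outside $\bigcup_jB_R(x_j^\omega(t))$ and tends to $0$ uniformly by \eqref{inside}. So all that is left is to find critical points of $\V^\eps$ with the required limits.

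\section{Proofs of Theorems \ref{T1}--\ref{T3}}\label{S7}

\subsection{Proof of Theorem \ref{T1}}

Let $\zeta^\omega$ minimize $\V^\eps$ on $D$. Then $\V_m(\zeta^\omega)\le\min\V_m+2\sup_D|\V^\eps-\V_m|$, so $\V_m(\zeta^\omega)\to\min\V_m<\Lambda$. For small $\omega$, the point $\zeta^\omega$ thus lies in $D^\circ$ and is a critical point of $\V^\eps$. Finally $|\nabla\V_m(\zeta^\omega)|\le\sup_{D^\circ}|\nabla\V_m-\nabla\V^\eps|\to0$.\qed

\subsection{Proof of Theorem \ref{T2}}

Take $\Lambda>\V_m(\bar\zeta)$. With indices modulo $N$, the linear isometries $(\zeta_j)\mapsto(e^{2\pi i/N}\zeta_{j-1})$ and $(\zeta_j)\mapsto(\overline{\zeta_{2-j}})$ preserve $\V^\eps$. Their common fixed points form the line $L=\{(r\,e^{2\pi i(j-1)/N})_j:r\in\R\}$. On $L$, for $r>0$,
\[
\V_m=N\,m_*\Big(\frac{a_N\,m_*}{8\pi\,r}+\frac{r^2}2\Big),
\]
which has a strict minimum at $r_*$. So $\V^\eps|_L$ has local minimum points $\zeta^\omega\to\bar\zeta$. The vector $\nabla\V^\eps(\zeta^\omega)$ is orthogonal to $L$. It is also fixed by both isometries, so it belongs to $L$. Hence it is zero.\qed

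\subsection{Proof of Theorem \ref{T3}}

Take $\Lambda>\V_m(\bar\zeta)$. On every small ball of $\Sigma$ centered at $\bar\zeta$, the field $\nabla(\V_m|_\Sigma)$ has Brouwer degree $\pm1$. By (iii), so has $\nabla(\V^\eps|_\Sigma)$ for small $\eps$. Hence $\V^\eps|_\Sigma$ has critical points $\zeta^\omega\to\bar\zeta$. The derivative of $\V^\eps$ at $\zeta^\omega$ also vanishes in the direction $i\,\zeta^\omega$, by rotation invariance. This direction is transverse to $\Sigma$, because $\zeta_k^\omega$ is real and non-zero. So $\nabla\V^\eps(\zeta^\omega)=0$.\qed

\appendix
\section{Polytropic profiles}

The solutions built in \cite{CDD} have $g(s)=s_+^p$, that is, $\gamma(s)=c_p\,s_+^{p-3/2}$, with $\frac32<p<5$; prescribing the masses requires $p\ne3$. We show that Theorems~\ref{T1}--\ref{T3} also hold with these profiles. Lemma~\ref{lift} now gives a continuous $f$ which is constant along the characteristics of a $C^2$ potential. Sections~\ref{S6} and~\ref{S7} are unchanged, so only Proposition~\ref{P} needs a new proof. We use the implicit function theorem on a fixed ball, in the tradition of the work on a single rotating body; see \cite{SW} and its references.

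The radial solution of $-\Delta w=w_+^p$ with $w(0)=1$ satisfies $w'(r)<0$ for $r>0$ and vanishes at a finite radius \cite[Chapter~IV]{Ch}. The rescaled solutions $w_\alpha(x)=\alpha\,w(\alpha^{(p-1)/2}x)$ have mass $\int_{\R^3}g(w_\alpha)\,dx=C\,\alpha^{(3-p)/2}$. Choose $\alpha_j$ so that this mass is $m_j$, and then $R$ so that every $w_{\alpha_j}$ is negative on $\partial B$. With $\sigma_j:=g(\psi_j)$, consider the system
\begin{equation}\label{ift}
\psi_j-K\sigma_j-\eps\,T_j-\ell_j=0,\qquad\int\sigma_j\,dx=m_j,\qquad\int x\,\sigma_j\,dx=0
\end{equation}
for $(\psi_j,\ell_j)\in C(\overline B)\times\A$. It is of class $C^1$ in all variables. At $\eps=0$ it decouples, does not involve $\zeta$, and is solved by $\psi_j=w_{\alpha_j}$ with a constant $\ell_j$. Its linearization there is a compact perturbation of an isomorphism. We check that it is injective, by a standard Perron--Frobenius argument.

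Fix $j$, let $q:=g'(w_{\alpha_j})$, and suppose that
\[
\varphi=K(q\varphi)+\ell,\qquad\int q\,\varphi\,dx=0,\qquad\int x\,q\,\varphi\,dx=0 .
\]
For a unit vector $e$, the function $z:=-\partial_ew_{\alpha_j}$ satisfies $z=K(qz)$. Testing the equation against $qz$ gives $0=\int\ell\,qz\,dx=m_j\,\partial_e\ell$. So $\ell$ is constant.

Let $\bar x$ be the reflection of $x$ in $e^\perp$ and $\varphi_e(x):=\varphi(x)-\varphi(\bar x)$. On $B^+:=B\cap\{x\cdot e>0\}$ we have $\varphi_e=K^+(q\varphi_e)$ and $0<z=K^+(qz)$, where $K^+$ has the positive symmetric kernel $\frac1{4\pi}(|x-y|^{-1}-|x-\bar y|^{-1})$. If $q\varphi_e$ changed sign in $B^+$, then $|\varphi_e|<K^+(q|\varphi_e|)$ throughout $B^+$. This is impossible, since both sides have the same integral against $qz$. So $q\varphi_e$ has one sign. As $\int_{B^+}(x\cdot e)\,q\varphi_e\,dx=\int(x\cdot e)\,q\varphi\,dx=0$, we get $q\varphi_e=0$, and then $\varphi_e=0$.

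Since $e$ is arbitrary, $\varphi$ is a regular radial solution of $-\Delta\varphi=q\varphi$. It is therefore a multiple of $\partial_\alpha w_\alpha|_{\alpha=\alpha_j}$. The integral of the latter against $q$ is the derivative of the mass with respect to $\alpha$, which is not zero because $p\ne3$. Hence $\varphi=0$ and $\ell=0$.

By the implicit function theorem and the compactness of $D$, system \eqref{ift} has a locally unique solution for small $\eps$, of class $C^1$ in $(\eps,\zeta)$. By uniqueness it respects the symmetries of the system. This gives (i) and (ii). Let $E(\eps,\zeta):=\G_{\eps,\zeta}[\sigma]$, where now $h(t)=\frac p{p+1}\,t^{1+1/p}$. When the parameters vary, $d\,h(\sigma_j)=\psi_j\,d\sigma_j$, so the variation of $\sigma$ contributes to $dE$ the amount $\sum_j\int\ell_j\,d\sigma_j\,dx$. This is zero by the constraints. Therefore
\[
\nabla_\zeta E=-\eps\,\nabla_\zeta W,\qquad\partial_\eps E=-W-\eps\,\partial_\eps W ,
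\]
and, by \eqref{U}, the function $\V^\eps(\zeta):=\big(E(0,\zeta)-E(\eps,\zeta)\big)/\eps$ satisfies (iii).\qed

\end{document}
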